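# The Frank–Sebő–Tardos theorem for infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joó conjectured an infinite version of the Frank–Sebő–Tardos theorem. We show that the structural form of this minimax theorem on strongly connected orientations fails for a planar bipartite graph of maximum degree three. On the other hand, it holds for all rayless graphs and for all graphs without a $K_4$ minor, of any cardinality.

Our main tool characterises, in every graph, the orientations that admit a dual certificate. We obtain the same results for the version about directed cuts, and show that the version about odd cuts fails even for rayless graphs.

## 1 Introduction

Frank, Sebő and Tardos [5] determined how few edges need to enter one side of a finite bipartite graph in a strongly connected orientation. Joó [9, Conjecture 7.3] conjectured an infinite version of their theorem, as part of the programme of extending minimax theorems in the structural way exemplified by the Aharoni–Berger theorem [1]. We show that the structural version is false in general and true for graphs without rays.

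Let $G$ be a finite 2-edge-connected bipartite graph with classes $S$ and $T$. The theorem says that the least number of edges directed from $T$ to $S$ in a strongly connected orientation of $G$ is
$$\max_{\mathcal P}\sum_{X\in\mathcal P}c(G-X),$$
where $\mathcal P$ ranges over the partitions of $S$ and $c$ counts components. Every component of $G-X$ has to send an edge to $X$. So the theorem asserts that for some orientation and some partition each of them sends exactly one.

This makes sense for any graph $G$ and any $S\subseteq V(G)$. We always write $T=V(G)\setminus S$. A *certificate* for an orientation of $G$ is a partition $\mathcal P$ of $S$ such that, for every $X\in\mathcal P$, every component of $G-X$ sends exactly one edge to $X$. The structural version of the theorem is the statement

> $(*)$ $\quad G$ has a strongly connected orientation with a certificate.

The formulation $(*)$ is ours, and we have not compared it with the full wording of the conjecture in [9]. We therefore decide it both with and without a ban on rays, and in Section 6 we do the same for the directed-cut and odd-cut theorems of [5].

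**Theorem 1.1.** *There is a 2-connected planar bipartite graph of maximum degree 3, with classes $S$ and $T$, for which $(*)$ fails. It still fails if each edge is replaced by any nonzero number of parallel edges.*

In particular, no amount of edge-connectivity implies $(*)$. The graph of Theorem 1.1 contains rays and $K_4$ minors, and both are unavoidable:

**Theorem 1.2.** *Let $G$ be a 2-edge-connected graph each of whose blocks is rayless or has no $K_4$ minor. Then $(*)$ holds for every $S\subseteq V(G)$.*

Here $G$ may have any cardinality and need not be bipartite.

Both theorems rest on a description of the orientations that have a certificate. Let $F(D)$ be the set of edges directed from $T$ to $S$ in an orientation $D$. Call $D$ *good* if there are no $t\in T$ and $s\in S$ with two edge-disjoint directed paths from $t$ to $s$.

**Theorem 1.3.** *For a strongly connected orientation $D$ of any graph $G$, the following are equivalent.*

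1. *$D$ has a certificate.*
2. *$D$ is good.*
3. *$|F(D)\setminus F(D')|\le |F(D')\setminus F(D)|$ for every strongly connected orientation $D'$ that differs from $D$ in finitely many edges.*

*If $G$ is bipartite with classes $S$ and $T$, they are also equivalent to the inequality in (3) holding for all strongly connected orientations $D'$.*

So the graph of Theorem 1.1 does not even have a strongly minimal strongly connected orientation. The failure comes entirely from infinite cuts:

**Theorem 1.4.** *Let $G$ be any 2-edge-connected graph and $S\subseteq V(G)$. There are an orientation of $G$ and a partition $\mathcal P$ of $S$ such that*

- *every nonempty finite cut contains edges in both directions, and*
- *for each $X\in\mathcal P$, every component of $G-X$ sends at most one edge to $X$.*

The closest earlier work is that of Gollin and Heuer [6] on the Lucchesi–Younger theorem. They show that its structural version fails for general infinite digraphs if infinite directed cuts are admitted, and they conjecture a version for finite directed cuts. Statement $(*)$ does involve infinite cuts, but it is more rigid than the general problem, since reversing a directed cycle costs nothing. For instance, Theorem 1.2 shows that ladders and fans cannot refute it.

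Our proof of Theorem 1.3 adapts the uncrossing method used for finite orientation problems [4, 5]. The idea behind Theorem 1.1, to spoil every finite path by a gadget attached further out, goes back to Aharoni and Thomassen [2]. Joó [7] used a self-similar construction of this kind for another problem.

Section 2 contains two preliminary lemmas. We prove Theorem 1.3 in Section 3, Theorems 1.2 and 1.4 in Section 4, and Theorem 1.1 in Section 5. Section 6 deals with directed cuts and odd cuts.

## 2 Preliminaries

We follow the terminology of [3]. Graphs may have parallel edges, and paths are finite. A digraph is *strong* if it has a directed path from every vertex to every other. Equivalently, every nonempty proper vertex set is entered by an edge. A digraph is *connected* if its underlying graph is.

A vertex set is *tight* if exactly one edge enters it, and *cotight* if exactly one edge leaves it. We use Menger's theorem only in the following form, whose augmenting path proof works in infinite digraphs too.

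**Lemma 2.1.** *Let $u\neq v$ be vertices of a strong digraph. Either there are two edge-disjoint directed paths from $u$ to $v$, or some tight set contains $v$ but not $u$. The two cases exclude each other.* ∎

A *link* between distinct vertices $u$ and $v$ is a connected subgraph $N$ containing them such that every edge incident with a vertex of $N-\{u,v\}$ belongs to $N$.

**Lemma 2.2.** *In a strong digraph, every link $N$ between $u$ and $v$ contains a directed path from $u$ to $v$ or from $v$ to $u$.*

*Proof.* For $x\in\{u,v\}$, let $A_x$ be the set of vertices reachable from $x$ in $N$, and $B_x$ the set of vertices that can reach $x$ in $N$. As the digraph is strong and $N$ is a link,
$$A_u\cup A_v=B_u\cup B_v=V(N).$$
Suppose that neither path exists. Then $A_u\cap B_v=A_v\cap B_u=\emptyset$. Hence $A_u\subseteq B_u$, and so $A_u\cap A_v=\emptyset$. Thus $A_u$ and $A_v$ partition $V(N)$, and no edge of $N$ leaves either of them. This contradicts the connectedness of $N$. ∎

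## 3 Proof of Theorem 1.3

Throughout this section, $D$ is a strong orientation of $G$.

### 3.1 Tight sets

Here we show that the finite uncrossing argument extends to arbitrary unions.

**Lemma 3.1.** *Let $c$ be a vertex, and let $\mathcal Z$ be a nonempty family of tight sets that avoid $c$ and have a common vertex. Then $\bigcup\mathcal Z$ is tight. The same holds for cotight sets.*

*Proof.* Let $\varrho(Z)$ be the number of edges entering $Z$. Every nonempty set avoiding $c$ has $\varrho\geq1$. So for two intersecting tight sets $Y,Z$ avoiding $c$, submodularity gives
$$1\le\varrho(Y\cup Z)\le\varrho(Y)+\varrho(Z)-\varrho(Y\cap Z)\le1 .$$
By induction, the union of any finitely many members of $\mathcal Z$ is tight.

If two edges entered $\bigcup\mathcal Z$, they would both enter the union of two members containing their heads. Hence $\bigcup\mathcal Z$ is tight. For cotight sets, reverse all edges. ∎

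Consequently, every tight set avoiding $c$ lies in a maximal one, and the maximal ones are pairwise disjoint. The same is true of the cotight sets that are disjoint from a fixed nonempty set.

### 3.2 Constructing the certificate

Write $u\preceq v$ if $u=v$ or there are two edge-disjoint directed paths from $u$ to $v$. By Lemma 2.1, $u\preceq v$ if and only if every tight set containing $v$ contains $u$.

**Lemma 3.2.** *If $D$ is good, then the classes of the equivalence relation generated by $\preceq$ on $S$ form a certificate.*

*Proof.* Let $X$ be a class and let $c\notin X$. Then $c\not\preceq s$ for all $s\in X$. For $c\in T$ this holds because $D$ is good, and for $c\in S$ it holds by the definition of $X$. So each $s\in X$ lies in a unique maximal tight set $Z_s$ avoiding $c$.

If $s,s'\in X$ and $s\preceq s'$, then $s\in Z_{s'}$, and so $Z_s=Z_{s'}$. Hence all the sets $Z_s$ with $s\in X$ coincide. Their complement is a cotight set that contains $c$ and is disjoint from $X$.

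As $c$ was arbitrary, the maximal cotight sets disjoint from $X$ partition $V(G)\setminus X$. Suppose that an edge runs from one of them, $Y$, to another, $Y'$. It is the only edge leaving $Y$, so at most one edge leaves $Y\cup Y'$. Since $D$ is strong, $Y\cup Y'$ is cotight, contrary to maximality.

So each of these sets is a union of components of $G-X$. Every component sends at least one edge to $X$. Thus each of the sets is a single component, and it sends exactly one edge to $X$. ∎

### 3.3 The remaining implications

*Proof of Theorem 1.3.* Lemma 3.2 gives (2)⇒(1).

(1)⇒(3). Let $\mathcal P$ be a certificate and let $D'$ be as in (3). For $X\in\mathcal P$ and a component $C$ of $G-X$, let $\Delta(X,C)$ be the number of edges from $C$ to $X$ in $D'$ minus that number in $D$. Then $\Delta(X,C)\ge0$, and only finitely many of these numbers are nonzero.

Consider their sum. A reversed edge inside $T$, or inside a class of $\mathcal P$, contributes nothing. One between two classes contributes $+1$ and $-1$. One between $S$ and $T$ contributes $+1$ if it lies in $F(D')$, and $-1$ if it lies in $F(D)$. So the sum equals $|F(D')\setminus F(D)|-|F(D)\setminus F(D')|$, which is therefore nonnegative.

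(3)⇒(2). Suppose that $P$ and $Q$ are edge-disjoint directed paths from $t\in T$ to $s\in S$. Reverse $P$. Together with $Q$, the reversed path forms a closed directed walk, so the new orientation is strong. The path $P$ had one more edge from $T$ to $S$ than from $S$ to $T$. This contradicts (3).

Finally, let $G$ be bipartite with classes $S$ and $T$. Let $\mathcal P$ be a certificate for $D$, and let $D'$ be any strong orientation. The sets $E(X,C)$ of edges between a class $X\in\mathcal P$ and a component $C$ of $G-X$ partition $E(G)$. Each contains exactly one edge of $F(D)$ and at least one edge of $F(D')$. Mapping each edge of $F(D)\setminus F(D')$ to an edge of $F(D')$ in the same set gives an injection into $F(D')\setminus F(D)$. Conversely, the unrestricted inequality clearly implies (3). ∎

## 4 Existence of good orientations

By Theorem 1.3, to prove Theorem 1.2 it suffices to find a good strong orientation. We do this for the two kinds of blocks separately.

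### 4.1 Rayless graphs

The argument in this subsection contracts edges, so we allow loops and make the costs part of the data.

In a *priced graph*, each of the two orientations of each edge has a price in $\{0,1\}$. A loop also has two formal orientations. Prices are retained under contraction.

A strong orientation is *optimal* if no reversal of finitely many edges produces a strong orientation while lowering the total price of those edges. A priced graph is *solvable* if it has an optimal orientation.

**Lemma 4.1.** *Let $G$ be a priced graph.*

1. *Suppose that $G$ is the union of edge-disjoint solvable subgraphs, any two of which meet exactly in the vertex $r$. Then $G$ is solvable.*
2. *Suppose that $G$ is 2-edge-connected, $e$ is not a loop, and $G/e$ is solvable. Then $G$ is solvable.*

*Proof.* (1) An orientation of $G$ is strong if and only if it is strong on each of the subgraphs. So the union of optimal orientations is optimal.

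(2) Let $D_0$ be an optimal orientation of $G/e$. Let $\mathcal D$ be the set of strong orientations of $G$ that agree with $D_0$ on all but finitely many edges.

To see that $\mathcal D\ne\emptyset$, orient a cycle $O$ through $e$ cyclically and orient all other edges as in $D_0$. Contracting $O$ yields a contraction of $D_0$, which is strong. Hence this orientation is strong.

For $D\in\mathcal D$, let $p(D)$ be the price of $e$ in $D$, plus the total change in price from $D_0$ to $D$ on the other edges. Since $D/e$ is strong and $D_0$ is optimal, $p(D)$ is a nonnegative integer. Any $D\in\mathcal D$ minimising $p(D)$ is optimal. ∎

**Lemma 4.2.** *Every rayless 2-edge-connected priced graph $G$ is solvable.*

*Proof.* A single vertex with loops is solvable, so by Lemma 4.1(1) we may assume that $G$ has no loops.

For a nonempty set $C\subsetneq V(G)$ inducing a connected subgraph, obtain $G_C$ from $G$ by deleting all edges with both ends outside $C$ and identifying all vertices outside $C$ to one vertex $r$. This graph is 2-edge-connected. Call $C$ *bad* if $G_C$ is not solvable.

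Suppose that $G$ is not solvable, and pick a vertex $v_0$. By Lemma 4.1(1), some component $C_0$ of $G-v_0$ is bad. It contains a neighbour of $v_0$.

Assume that $C_n$ is bad and contains a neighbour $v_{n+1}$ of $v_n\notin C_n$. An edge $e=v_nv_{n+1}$ joins $r$ to $v_{n+1}$ in $G_{C_n}$. By Lemma 4.1(2), the graph $G_{C_n}/e$ is not solvable. This graph consists of loops at $r$ and of the graphs $G_C$ for the components $C$ of $G[C_n]-v_{n+1}$, glued at $r$. By Lemma 4.1(1), one of these components is bad. Call it $C_{n+1}$. As $G[C_n]$ is connected, $C_{n+1}$ contains a neighbour of $v_{n+1}$.

This process produces a ray $v_0v_1v_2\ldots$, a contradiction. ∎

**Corollary 4.3.** *Every rayless 2-edge-connected graph has a good strong orientation.*

*Proof.* Give an oriented edge price 1 if it runs from $T$ to $S$, and price 0 otherwise. An optimal orientation satisfies (3) of Theorem 1.3, so it is good. ∎

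### 4.2 Graphs without a $K_4$ minor

Here we build the orientation ear by ear, never changing an earlier choice. The next lemma provides the direction of each ear.

**Lemma 4.4.** *Let $D$ be a good strong digraph that is the union of two edge-disjoint links $N_1,N_2$ between $u$ and $v$, with $V(N_1)\cap V(N_2)=\{u,v\}$. Then a new edge between $u$ and $v$ can be oriented so that the resulting digraph is good.*

*Proof.* Suppose that neither $D+uv$ nor $D+vu$ is good. We show that $u\in T$.

As $D$ is good and $D+uv$ is not, there are $t\in T$ and $s\in S$ and three edge-disjoint directed paths in $D$:

- $P_1$ from $t$ to $u$,
- $P_2$ from $v$ to $s$,
- $P_3$ from $t$ to $s$.

By Lemma 2.1, $D$ has a tight set $X$ containing $s$ but not $t$. Its entering edge $e_X$ lies on $P_3$. Hence $P_1$ avoids $X$ and $P_2$ lies in $X$. In particular $u\notin X$ and $v\in X$.

So $D$ has no two edge-disjoint directed paths from $u$ to $v$. Since $D+vu$ is not good either, the same holds from $v$ to $u$. By Lemma 2.2 we may therefore assume that $N_1$ contains a directed path from $u$ to $v$, and $N_2$ one from $v$ to $u$. Then $e_X\in N_1$.

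Suppose that $u\in S$. Then $D$ has a tight set $Y$ containing $u$ but not $t$. Its entering edge $e_Y$ lies on $P_1$, so $P_3$ avoids $Y$. If $v\in Y$, then $X\cup Y$ is tight by Lemma 3.1, although both $P_1$ and $P_3$ enter it. Hence $v\notin Y$, and so $e_Y\in N_2$.

Note that $t\notin\{u,v\}$. The path $P_1$ avoids $v$ and ends in $u$, so it lies in just one of the two links. It contains $e_Y$, and hence $t\in N_2$. The initial segment of $P_3$ that ends with $e_X$ avoids $u$, and can contain $v$ only as its last vertex. So it too lies in just one link, and hence $t\in N_1$. This contradiction shows that $u\in T$.

Now reverse all edges and exchange $S$ with $T$. This preserves goodness, and hence all our assumptions. So the same argument gives $u\in S$, which is absurd. ∎

**Lemma 4.5.** *Every 2-connected graph $G$ without a $K_4$ minor has a good strong orientation.*

*Proof.* Consider the pairs $(H,D)$, ordered by extension, where $H\subseteq G$ is 2-connected and $D$ is a good strong orientation of $H$. A directed cycle of length at least three is such a pair. The union of a chain of pairs is again a pair, since a failure of goodness is witnessed by finitely many edges. Let $(H,D)$ be maximal, by Zorn's lemma.

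Suppose that $H\ne G$. Then $G$ contains a path $P$ with distinct ends $u,v\in H$ and with no edge or inner vertex in $H$. Let $Q_1,Q_2$ be two distinct internally disjoint $u$–$v$ paths in $H$. No path in $H-\{u,v\}$ joins their interiors, as together with $P$, $Q_1$ and $Q_2$ it would give a subdivided $K_4$.

If $Q_1$ is a single edge, let $N_1=Q_1$. Otherwise let $N_1$ consist of the component of $H-\{u,v\}$ meeting $Q_1$, the vertices $u$ and $v$, and the edges between that component and $\{u,v\}$. The remaining edges of $H$ form a link $N_2\supseteq Q_2$ between $u$ and $v$.

Orient $P$ as a directed path in the direction given by Lemma 4.4. Its inner vertices have in-degree and out-degree one, so they are not the ends of two edge-disjoint directed paths. Hence we obtain a good strong orientation of $H\cup P$, contrary to maximality. ∎

### 4.3 Proofs of Theorems 1.2 and 1.4

*Proof of Theorem 1.2.* The blocks of $G$ are 2-edge-connected, and those on at most two vertices are rayless. By Corollary 4.3 and Lemma 4.5, each block has a good strong orientation. Their union $D$ is strong.

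Suppose that $D$ has two edge-disjoint directed paths from $t\in T$ to $s\in S$. Both pass through the same sequence $t=c_0,c_1,\ldots,c_m=s$, where $c_1,\dots,c_{m-1}$ are the cutvertices separating $t$ from $s$. Between $c_i$ and $c_{i+1}$ both run inside the same block. For some $i$ we have $c_i\in T$ and $c_{i+1}\in S$, which contradicts the goodness of that block.

So $D$ is good, and by Theorem 1.3 it has a certificate. ∎

*Proof of Theorem 1.4.* Every finite subgraph of $G$ lies in a finite 2-edge-connected one: make it connected, and then add a cycle through each of its edges. So there is an ultrafilter on the set of finite 2-edge-connected subgraphs $H$ such that every finite subgraph lies in almost all $H$.

By Theorem 1.2, each $H$ has a strong orientation $D_H$ with a certificate $\mathcal P_H$ partitioning $S\cap V(H)$. Orient each edge of $G$ as almost all $D_H$ do. Put two vertices of $S$ in the same class of $\mathcal P$ if almost all $\mathcal P_H$ do.

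A nonempty finite cut is a cut of almost all $H$, and is oriented as in almost all $D_H$. So it contains edges in both directions.

Suppose that a component $C$ of $G-X$ sends two edges $cx$ and $c'x'$ to $X\in\mathcal P$. Let $Q$ be a $c$–$c'$ path in $C$. Almost all $H$ contain $Q$ and these two edges, orient both edges towards $x$ and $x'$, and have a class in $\mathcal P_H$ that contains $x$ and $x'$ and avoids $Q$. This contradicts the choice of $\mathcal P_H$. ∎

## 5 Proof of Theorem 1.1

We first describe the graph. For each finite word $w$ over $\{1,2,3,4\}$, take a path $P_w=v_1^w\ldots v_8^w$. Assign its vertices, in this order, to
$$T,\ S,\ T,\ S,\ S,\ T,\ S,\ T .$$
This sequence reads the same in both directions. Let
$$(p_1,q_1)=(1,3),\quad (p_2,q_2)=(2,4),\quad (p_3,q_3)=(8,6),\quad (p_4,q_4)=(7,5).$$
For every $w$ and every $i\in\{1,2,3,4\}$, join $v_1^{wi}$ to $v_{p_i}^w$, and join $v_8^{wi}$ to $v_{q_i}^w$. For the empty word, add an edge between the two ends of its path.

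The resulting graph is cubic. Subdivide each edge that has both ends in the same class by one vertex of the other class, and call the result $G$. From now on, $P_w$ denotes the subdivided path.

The graph $G$ is bipartite and has maximum degree 3. It is built from a cycle by adding ears, so it is 2-connected. It is also planar: draw the ears through $P_{w1}$ and $P_{w3}$ on one side of $P_w$, and those through $P_{w2}$ and $P_{w4}$ on the other.

Let $N_{wi}$ consist of all paths $P_{w'}$ such that $w'$ begins with $wi$, together with the possibly subdivided edges attaching each of them to its parent path. Then $N_{wi}$ is a link between $v_{p_i}^w$ and $v_{q_i}^w$, which we call its *terminals*.

*Proof of Theorem 1.1.* Replace the edges of $G$ by arbitrary nonempty sets of parallel edges, keeping the above notation. Let $D$ be a strong orientation of this graph. By Theorem 1.3, it suffices to show that $D$ is not good.

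By Lemma 2.2, every $N_w$ with $w$ nonempty contains a directed path between its terminals, in one direction or the other. Among all these paths, for all $w$, choose a shortest one. Call it $Q$, and say it joins the terminals of $N_w$.

If $Q$ used an edge of some $N_{wi}$, it would traverse that link from one terminal to the other. This would give a shorter path of the same kind. Hence $Q$ runs along the whole of $P_w$.

Let $t_1,s_1,t_2,s_2$ be the first four of the vertices $v_j^w$ that $Q$ meets. Whichever way $Q$ runs, we have $t_1,t_2\in T$ and $s_1,s_2\in S$, and $D$ has directed edges $t_1s_1$ and $t_2s_2$. Moreover, one of the links $N_{wi}$ has terminals $t_1,t_2$, and another has terminals $s_1,s_2$.

By Lemma 2.2, the first link contains a directed path $R_T$ from some $t\in\{t_1,t_2\}$ to the other of these two vertices. The second contains a directed path $R_S$ ending in some $s\in\{s_1,s_2\}$ and starting in the other.

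The path $R_T$ and the edges $t_1s_1$ and $t_2s_2$ form two edge-disjoint directed paths from $t$, one ending in $s_1$ and the other in $s_2$. Extend the one that does not end in $s$ by $R_S$. We obtain two edge-disjoint directed paths from $t\in T$ to $s\in S$. So $D$ is not good. ∎

## 6 Directed cuts and odd cuts

In this section, $G$ is a connected bipartite graph with classes $S$ and $T$. We treat the two covering theorems of [5] in turn.

### 6.1 Directed cuts

Direct all edges from $S$ to $T$. A *directed cut* is the set of edges leaving a nonempty proper vertex set that no edge enters. A *dijoin* is an edge set meeting every directed cut, finite or infinite. The structural statement is now:

> $(**)$ There are a dijoin $F$ and a partition $\mathcal P$ of $S$ such that, for each $X\in\mathcal P$, exactly one edge of $F$ joins $X$ to each component of $G-X$.

**Corollary 6.1.** *Statement $(**)$ holds if every block of $G$ is rayless or has no $K_4$ minor. It fails for the graph of Theorem 1.1.*

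*Proof.* Let $G'$ be obtained from $G$ by doubling every edge. By Theorems 1.1 and 1.2, it suffices to show that $(**)$ for $G$ is equivalent to $(*)$ for $G'$.

Given a strong orientation of $G'$ with a certificate $\mathcal P$, let $F$ consist of the edges of $G$ that have a copy directed from $T$ to $S$. Since the orientation is strong, $F$ meets every directed cut. So $F$ and $\mathcal P$ witness $(**)$.

Conversely, given $F$ and $\mathcal P$ as in $(**)$, direct one copy of each edge of $F$ from $T$ to $S$. Direct all other edges of $G'$ from $S$ to $T$. A nonempty proper vertex set that is not entered in this orientation would define a directed cut of $G$ missing $F$. So the orientation is strong, and $\mathcal P$ is a certificate for it. ∎

### 6.2 Odd cuts

Let $W\subseteq V(G)$. Following Joó [8], a *$W$-join* is the edge set of a family of edge-disjoint paths whose pairs of ends partition $W$.

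For finite $G$ and even $|W|$, the odd-cut theorem of [5] says that the least size of a $W$-join equals the maximum, over all partitions $\mathcal P$ of $S$, of the total number of components of the graphs $G-X$, $X\in\mathcal P$, that contain an odd number of vertices of $W$. Its complementary slackness conditions include the following:

> $({*}{*}{*})$ There are a $W$-join $J$ and a partition $\mathcal P$ of $S$ such that, for each $X\in\mathcal P$, at most one edge of $J$ joins $X$ to any component of $G-X$.

Here neither hypothesis of Theorem 1.2 helps.

**Proposition 6.2.** *There are a rayless 2-edge-connected bipartite graph without a $K_4$ minor and a vertex set $W$ such that a $W$-join exists but $({*}{*}{*})$ fails, whichever class is $S$.*

*Proof.* Take 4-cycles $up_iq_ir_iu$ for $i\ge1$ that share only the vertex $u$. Let $W$ consist of $u$ and all $p_i$ and $q_i$. The paths $up_1$ and $q_ir_iup_{i+1}$, for $i\geq1$, form a $W$-join.

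Let $J$ be any $W$-join. Its degrees are odd at $p_i$ and $q_i$, and even at $r_i$. So $J$ meets the $i$-th cycle either in $\{p_iq_i\}$ or in the other three edges. As $u\in W$, the second case occurs for some $i$.

The class $S$ contains two opposite vertices of this cycle. One of them, $x$, has both its edges on the cycle in $J$. Let $y$ be the other, and let $X$ be the class of $x$ in any partition of $S$.

If $y\notin X$, then the two edges of the cycle at $x$ join $X$ to the same component of $G-X$. If $y\in X$, then the neighbour of $y$ along the third edge of $J$ on the cycle is joined to $X$ by two edges of $J$. In both cases $({*}{*}{*})$ fails. ∎

The graph of Theorem 1.1 has uncountably many ends. We leave open whether $(*)$ holds for all locally finite 2-edge-connected graphs with countably many ends.
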